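# A short proof of the classification of optimal modules for cyclic groups of prime order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Duncan and Mertens classified the optimal modules of weight 2 and index 1 for a cyclic group of prime order $N$. We give a short proof of their theorem for all $N$. A minimal module is written down from Zagier's class number series and one theta series. Its minimality follows from one application of Sturm's bound.

## 1. The theorem

### Definitions

Write $\tau=u+iv$, $q=e^{2\pi i\tau}$, $y=e^{2\pi iz}$, and
$$\theta(\tau)=\sum_{k\in\mathbb Z}q^{k^2},\qquad \theta_j(\tau,z)=\sum_{s\equiv j\ (2)}q^{s^2/4}y^s\quad(j=0,1).$$
All Jacobi forms below have weight 2 and index 1. They have expansions
$$\phi=\sum_{n,s\in\mathbb Z}a(4n-s^2)q^ny^s=h_0(\tau)\theta_0+h_1(\tau)\theta_1,\tag{1}$$
with $a(d)=0$ for $d<0$. We put $\check\phi(\tau)=h_0(4\tau)+h_1(4\tau)=\sum_d a(d)q^d$.

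Let $\mathbb J(M)$ be the space of holomorphic mock Jacobi forms for $\Gamma_0(M)$, as in [CDM, §3.2]. A form $\phi\in\mathbb J(M)$ has a *shadow* $(\xi_0,\xi_1)$, which is a pair of holomorphic modular forms of weight $1/2$. It also has a $\Gamma_0(M)$-invariant *completion* $\hat\phi=\hat h_0\theta_0+\hat h_1\theta_1$, whose theta-coefficients $\hat h_j$ are bounded at the cusps. The difference $\hat h_j-h_j$ is the non-holomorphic Eichler integral of $\xi_j$, and it tends to $0$ as $v\to\infty$. We scale the shadow so that
$$\partial\hat h_j/\partial\bar\tau=v^{-3/2}\,\overline{\xi_j}.$$
The cusp forms are denoted by $S_{2,1}(M)$, and those with integer coefficients by $S_{2,1}(M)_{\mathbb Z}$.

A form $\phi\in\mathbb J(M)$ is *$c$-optimal for $\Gamma_0(M)$* if $a(0)=-c$ and, for every $\gamma\in\mathrm{SL}_2(\mathbb Z)$ outside $\Gamma_0(M)$, the theta-coefficients of $\hat\phi|\gamma$ tend to $0$ as $v\to\infty$. When $M$ is prime it suffices to test $\gamma=S=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$.

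Let $G$ be a finite group with identity $e$. Let $R(G)$ be its group of virtual characters, and $R(G)_0$ the subgroup of those of dimension $0$. A *virtual graded module* $W$ is a series (1) with coefficients in $R(G)$. Evaluating the coefficients at $g\in G$ gives a series $\phi^W_g$. The module is *$c$-optimal* if each $\phi^W_g$ is $c$-optimal for $\Gamma_0(o(g))$, where $o(g)$ is the order of $g$. Taking $g=e$ shows that $c$ is then an integer. If $\phi$ has integer coefficients $a(d)$ and $V\in R(G)$, then $\phi\otimes V$ denotes the module with coefficients $a(d)V$.

From now on $N$ is prime, $G=\mathbb Z/N\mathbb Z$, and
$$m=\gcd(6,N+1),\qquad c_N=\frac{N+1}{m}=\operatorname{num}\Big(\frac{N+1}{6}\Big).$$

**Theorem 1** (Cheng–Duncan–Mertens [CDM, Theorem 4.1.1]).

1. *The $0$-optimal $G$-modules are exactly the elements of $S_{2,1}(N)_{\mathbb Z}\otimes R(G)_0$.*
2. *A $c$-optimal $G$-module exists if and only if $c_N$ divides $c$.*

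In the notation of [CDM], this says that $\mathcal L^{\rm opt}_{2,1}(G)=L_{2,1}(G)_0$ and $\mathrm c^{\rm opt}_{2,1}(G)=c_N$. The second identity is also written there as
$$\mathrm c^{\rm opt}_{2,1}(G)=\frac{\mathrm c^{\rm Eis}(N)}{\#J_0(N)(\mathbb Q)_{\rm tor}}.$$
By definition $\mathrm c^{\rm Eis}(2)=1$ and $\mathrm c^{\rm Eis}(3)=2$. For $N\ge5$, it is $(N^2-1)/24$ or $(N^2-1)/12$ according as $N\equiv1$ or $3 \pmod 4$. In every case $\mathrm c^{\rm Eis}(N)=c_N\operatorname{num}\frac{N-1}{12}$. So the two formulations agree by Mazur's theorem $\#J_0(N)(\mathbb Q)_{\rm tor}=\operatorname{num}\frac{N-1}{12}$ [Ma]. As in [CDM], Mazur's theorem serves only for this translation.

### The previous proof

The only proof of Theorem 1 that I know of is the original one. The sequel [CDM2] quotes the theorem, and obtains an optimal module for $N=11$ from umbral moonshine. The original proof uses:

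- generalized Hurwitz class numbers and Cohen–Eisenstein series of level $N$, including their modularity, their denominators, their behaviour at the cusps and a linear relation between them;
- the determination of the skew-holomorphic Jacobi forms of weight 1, index 1 and level $N$;
- the Hecke isomorphism between Jacobi forms and modular forms of weight 2;
- an Eisenstein congruence, obtained from Eichler's mass formula and the theta series of all supersingular curves in characteristic $N$;
- genus theory, and Wiles's theorem [Wi] on indivisibility of class numbers with prescribed local conditions.

### What is new

Our proof of Theorem 1 uses none of these. It has two new steps.

**Existence.** A $c_N$-optimal module is given by the closed formula (3) below. Quaternionic theta series already appear in [CDM], following Gross [Gr]. The new point is that one well-chosen maximal order suffices, and that integrality then follows by counting fixed points.

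**Minimality.** Proposition 4 bounds the denominator with which Zagier's series can occur in an integral mock modular form. It rests on Sturm's bound and the inequality $4N>3(N+1)$.

The second step also fills in a point of the original argument. In [CDM], minimality is inferred from the fact that one particular $c_N$-optimal form has coprime coefficients. That suffices when $S_{2,1}(N)=0$. In general one must also exclude a congruence between this form and a cusp form modulo a prime dividing $c_N$, and I do not find that step in the arXiv version of [CDM]. Proposition 4 allows an arbitrary cusp form from the start.

For completeness, §6 gives a brief proof of the arithmetic application in [CDM].

## 2. Standard facts

**(A) Zagier's series** [HZ, §2.2]. Let $H(d)$ be the Hurwitz class number, with $H(0)=-1/12$. For $d>0$ it counts the classes of positive definite binary quadratic forms of discriminant $-d$. Multiples of $X^2+Y^2$ have weight $1/2$, multiples of $X^2+XY+Y^2$ have weight $1/3$, and all other classes have weight $1$. The series
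$$Z=12\sum_{n,s}H(4n-s^2)q^ny^s$$
has integer coefficients and lies in $\mathbb J(1)$. The completion of $\check Z=-1+4q^3+6q^4+\cdots$ is $\check Z+Z^-$, where
$$Z^-(\tau)=v^{-1/2}\sum_{k\in\mathbb Z}\beta(k^2v)\,q^{-k^2},\qquad \beta(x)=\frac3{4\pi}\int_1^\infty w^{-3/2}e^{-4\pi xw}\,dw .$$

**(B) Passage to weight $3/2$** (cf. [EZ, §5]). If $\phi\in\mathbb J(M)$, then the completion $\hat h_0(4\tau)+\hat h_1(4\tau)$ of $\check\phi$ transforms like $\theta^3$ under $\Gamma_0(4M)$.

We recall the reason. The column vector $(\theta_j)$ transforms in weight $1/2$ by unitary matrices $\rho(\gamma)$. So $(\hat h_j)$ transforms in weight $3/2$ by $\overline{\rho(\gamma)}$ for $\gamma\in\Gamma_0(M)$. If $4$ divides the upper right entry of $\gamma$, then $\theta_0(\tau,0)+\theta_1(\tau,0)=\theta(\tau/4)$ is multiplied by a fourth root of unity $\epsilon$. Thus $(1,1)\rho(\gamma)=\epsilon\,(1,1)$, and $\hat h_0+\hat h_1$ is multiplied by $\bar\epsilon=\epsilon^3$.

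**(C) The operator $U_N$** [Sh, Propositions 1.3 and 1.5], [BK, Lemma 2.3]. Put
$$(f|U_N)(\tau)=\frac1N\sum_{k\bmod N}f\Big(\frac{\tau+k}N\Big),$$
so that $U_N$ sends $\sum a(d)q^d$ to $\sum a(Nd)q^d$. Suppose that $f_1$ and $f_2$, not necessarily holomorphic, transform like $\theta^3$ under $\Gamma_0(4N)$ and $\Gamma_0(4)$ respectively. Then $f_1|U_N$ and $f_2(N\tau)$ both transform under $\Gamma_0(4N)$ with weight $3/2$ and character $\left(\frac{4N}{\cdot}\right)$.

**(D) Sturm's bound** [St]. Let $f$ be a holomorphic modular form of integer weight $k$ on $\Gamma_0(M)$ with integer coefficients, and let $p$ be any prime. If $p$ divides the coefficient of $q^n$ for all $n\le\frac k{12}[\mathrm{SL}_2(\mathbb Z):\Gamma_0(M)]$, then $f\equiv0\pmod p$.

**(E) Quaternionic theta series.** Let $B$ be the quaternion algebra over $\mathbb Q$ ramified exactly at $N$ and $\infty$. An imaginary quadratic field embeds in $B$ if $N$ does not split in it. Its ring of integers then lies in some maximal order.

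A maximal order $\mathcal O$, with the reduced norm, is a positive definite even lattice of rank $4$, determinant $N^2$ and level $N$ [Pi, §§1–2]. In particular, $N\operatorname{nrd}$ is integral on the dual lattice $\mathcal O^*$. By the classical transformation law for theta series (see [EZ, §7], [Kr]),
$$\Theta_{\mathcal O}=\sum_{x\in\mathcal O}q^{\operatorname{nrd}x}y^{\operatorname{trd}x}=\sum_{n,s}r_{\mathcal O}(4n-s^2)q^ny^s$$
is a holomorphic Jacobi form for $\Gamma_0(N)$, with $r_{\mathcal O}(0)=1$. Poisson summation gives
$$\Theta_{\mathcal O}|S=-\frac1N\sum_{x\in\mathcal O^*}q^{\operatorname{nrd}x}y^{\operatorname{trd}x}.\tag{2}$$

We also need to know that an optimal form is determined by its constant term, up to cusp forms. The proof is the Stokes argument of Bruinier and Funke [BF, §3].

**Lemma 2.** *A form that is $0$-optimal for $\Gamma_0(M)$ is a cusp form. If $M\le3$, it is zero.*

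*Proof.* The vectors $(\hat h_j)$ and $(\xi_j)$ transform in weights $3/2$ and $1/2$ by complex conjugate unitary matrices. Hence $\omega=(\hat h_0\xi_0+\hat h_1\xi_1)\,d\tau$ is $\Gamma_0(M)$-invariant, and
$$d\omega=2i\,v^{-3/2}\big(|\xi_0|^2+|\xi_1|^2\big)\,du\wedge dv .$$
Apply Stokes' theorem to a fundamental domain truncated at the cusps. At every cusp $(\hat h_j)$ tends to $0$ and $(\xi_j)$ is bounded, so the boundary terms tend to $0$. Therefore the shadow vanishes, and the form $\phi$ is a cusp form.

By (B), $\theta\check\phi$ is then a cusp form of weight $2$ on $\Gamma_0(4M)$. It vanishes for $M\le3$, since $X_0(4)$, $X_0(8)$ and $X_0(12)$ have genus zero. ∎

*Remark.* In [CDM] the level of $\phi_g^W$ is required to be exactly $o(g)$. This is automatic for nonzero series. Indeed, a form of level one that is optimal for $\Gamma_0(N)$ has $\hat\phi|S=\hat\phi$, so it is $0$-optimal and vanishes by Lemma 2. The zero module is admitted, as it must be for the optimal modules to form a group.

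## 3. The construction

Fix a maximal order $\mathcal O\subset B$. If $N\equiv2\pmod3$, use (E) to choose it so that it contains a primitive cube root of unity $\zeta$. If $N=3$, take the usual maximal order $\mathbb Z[\zeta]\oplus\mathbb Z[\zeta]\mathbf i$, where $\mathbf i^2=-1$ and $\mathbf i\zeta=\bar\zeta\mathbf i$. Write $\Theta=\Theta_{\mathcal O}$ and $r=r_{\mathcal O}$.

**Lemma 3.**

1. *The form $Z-N\Theta$ is $(N+1)$-optimal for $\Gamma_0(N)$.*
2. *All coefficients of $Z+\Theta$ are divisible by $m$.*

*Proof.* (1) The constant term is $-1-N$. Since $Z$ has level one, the theta-coefficients of $\hat Z|S=\hat Z$ tend to $(-1,0)$. By equation (2), the $j$-th theta-coefficient of $\Theta|S$ is
$$-\frac1N\sum_{x\in\mathcal O^*,\ \operatorname{trd}x=j}q^{\operatorname{nrd}(x-j/2)}.$$
We have $\frac12\notin\mathcal O^*$, because $N/4\notin\mathbb Z$. So these theta-coefficients tend to $(-1/N,0)$, and those of $(\hat Z-N\Theta)|S$ tend to $(0,0)$.

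(2) The constant term is $0$. Let $d=4n-s^2>0$. Then $r(d)$ is the size of
$$X=\{x\in\mathcal O:\operatorname{nrd}x=n,\ \operatorname{trd}x=s\}.$$
The involution $x\mapsto\bar x$ has no fixed point on $X$, so $r(d)$ is even. The number $12H(d)$ is a sum of terms $12$, $6$ and $4$, so it is even too.

Now suppose that $3\mid N+1$. Conjugation by $\zeta$ gives an action of $\mathbb Z/3\mathbb Z$ on $X$. Its fixed points are the elements of $X$ in $\mathcal O\cap\mathbb Q(\zeta)=\mathbb Z[\zeta]$. If $d=3k^2$ for an integer $k$, there are two, namely $(s\pm k\sqrt{-3})/2$, and
$$12H(d)+r(d)\equiv4+2\equiv0\pmod 3.$$
Otherwise there are none, and both $12H(d)$ and $r(d)$ are divisible by $3$. ∎

Let $\mathbf 1$ and $\mathrm{reg}$ be the trivial and regular characters of $G$. By Lemma 3(2),
$$\boxed{\,W^\circ=\frac{Z+\Theta}{m}\otimes(\mathbf 1+\mathrm{reg})\;-\;c_N\,\Theta\otimes\mathbf 1\,}\tag{3}$$
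is a virtual graded $G$-module. The character $\mathbf 1+\mathrm{reg}$ takes the value $N+1$ at $e$ and the value $1$ elsewhere. Hence
$$\phi^{W^\circ}_e=c_NZ,\qquad \phi^{W^\circ}_g=\frac{Z-N\Theta}{m}\quad(g\ne e).$$
By (A) and Lemma 3(1), the module $W^\circ$ is $c_N$-optimal.

## 4. The denominator bound

**Proposition 4.** *Let $N\ge5$ be prime, let $t\in\mathbb Q$, and let $\psi$ be a holomorphic modular form of weight $3/2$ on $\Gamma_0(4N)$. If $f=t\check Z+\psi$ has integer coefficients, then $6Nt\in\mathbb Z$.*

*Proof.* Consider
$$F=f|U_N-Nt\,\big(\check Z+\theta^3\big)(N\tau).$$
Since $N\mid k^2$ if and only if $N\mid k$, the formula in (A) gives
$$(Z^-|U_N)(\tau)=(v/N)^{-1/2}\sum_{l\in\mathbb Z}\beta(l^2Nv)\,q^{-Nl^2}=N\,Z^-(N\tau).\tag{4}$$
So $F$ is unchanged when $f$ and $\check Z$ are replaced by their completions $f+tZ^-$ and $\check Z+Z^-$. By (B) and (C), $F$ transforms under $\Gamma_0(4N)$ with weight $3/2$ and a quadratic character. Its coefficients grow at most polynomially, so it is holomorphic at the cusps. Thus $F^4$ is a holomorphic modular form of weight $6$ on $\Gamma_0(4N)$.

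We have $\check Z+\theta^3=6q+O(q^2)$, and therefore
$$F=f|U_N-6Nt\,q^N+O(q^{2N}).\tag{5}$$
In particular, the coefficients of $1,q,\dots,q^{N-1}$ in $F$ are integers.

Let $b$ be the least common denominator of all the coefficients of $F$. It exists because the denominator of $t$ is a common denominator. Suppose that a prime $p$ divides $b$. Then the reduction of $bF$ modulo $p$ is nonzero and divisible by $q^N$. So the reduction of $(bF)^4$ is nonzero and divisible by $q^{4N}$. This contradicts (D), because
$$4N>3(N+1)=\tfrac6{12}\,[\mathrm{SL}_2(\mathbb Z):\Gamma_0(4N)].$$
Hence $b=1$. The coefficient of $q^N$ in (5) now shows that $6Nt\in\mathbb Z$. ∎

The cancellation (4) is known; see Bringmann and Kane [BK, Lemma 2.6]. Using a power series in $q^N$ to obstruct a congruence at level $N$ is in the spirit of Mazur's level-lowering lemma [Ma, II.5.9].

## 5. Proof of Theorem 1

For a virtual graded module $W$ and an irreducible character $\chi$ of $G$, put
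$$f_\chi=\frac1N\sum_{g\in G}\overline{\chi(g)}\,\phi_g^W .$$
This is the generating series of the multiplicities of $\chi$. It has integer coefficients, and $W=\sum_\chi f_\chi\otimes\chi$.

**Part 1.** By Lemma 2, $W$ is $0$-optimal if and only if $\phi^W_e=0$ and every $\phi^W_g$ lies in $S_{2,1}(N)$. Equivalently, $\sum_\chi f_\chi=0$ and every $f_\chi$ lies in $S_{2,1}(N)_{\mathbb Z}$. This says exactly that
$$W=\sum_{\chi\ne\mathbf 1}f_\chi\otimes(\chi-\mathbf 1)\in S_{2,1}(N)_{\mathbb Z}\otimes R(G)_0 .$$

**Part 2.** If $c_N\mid c$, then $(c/c_N)W^\circ$ is $c$-optimal.

Conversely, let $W$ be $c$-optimal and put $t=c/(N+1)$. The condition $c_N\mid c$ is equivalent to $6t\in\mathbb Z$. Choose $\chi\neq\mathbf 1$ and set
$$\phi=f_{\mathbf 1}-f_\chi=\sum_{g\ne e}\frac{1-\overline{\chi(g)}}N\,\phi_g^W .$$
This series has integer coefficients. The scalars in the sum add up to $1$, so $\phi$ is $c$-optimal for $\Gamma_0(N)$. By Lemmas 3(1) and 2,
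$$\phi=t(Z-N\Theta)+\varphi\qquad\text{with }\varphi\in S_{2,1}(N).$$

- If $N\ge5$, apply Proposition 4 to $\check\phi=t\check Z+(\check\varphi-Nt\check\Theta)$. It gives $6Nt\in\mathbb Z$, so $6t=6c-6Nt\in\mathbb Z$.
- If $N=3$, then $\varphi=0$ by Lemma 2. The only elements of $\mathcal O$ with norm $1$ and trace $1$ are $-\zeta$ and $-\bar\zeta$, so $r(3)=2$. The coefficient of $q^3$ in $\check\phi$ is $t(4-3\cdot2)=-2t$. Hence $2t\in\mathbb Z$.
- If $N=2$, then $6t=2c\in\mathbb Z$.

This proves Theorem 1. ∎

In particular, the group of all optimal $G$-modules is
$$\mathbb Z\,W^\circ\ \oplus\ \big(S_{2,1}(N)_{\mathbb Z}\otimes R(G)_0\big).$$

## 6. The arithmetic application

The second result of [CDM] does not need the classification. The argument below is theirs with the modules removed. It has the same deep inputs, and I claim no novelty for it.

**Theorem 5** [CDM, Theorem 4.2.1]. *Let $D<0$ be a fundamental discriminant with $\left(\frac DN\right)=-1$. Suppose that some divisor $p$ of $\#J_0(N)(\mathbb Q)_{\rm tor}=\operatorname{num}\frac{N-1}{12}$ does not divide the numerator of $H(|D|)$. Then $J_0(N)$ has a nonzero optimal quotient whose twist by $D$ has finitely many rational points.*

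*Proof.* The hypothesis forces $p>1$, so $N\ge11$. Let $\mathcal O_i$ be the right orders of representatives of the left ideal classes of $\mathcal O$, and put $w_i=\frac12\#\mathcal O_i^\times$. Eichler's mass and embedding formulas [Gr, §§1 and 12] state that
$$\sum_i\frac1{w_i}=\frac{N-1}{12},\qquad \sum_i\frac{r_{\mathcal O_i}(|D|)}{w_i}=2H(|D|).$$
The numbers $r_{\mathcal O_i}(|D|)$ are even, as in Lemma 3. If they were all equal, $H(|D|)$ would be an integer multiple of $\frac{N-1}{12}$, and $p$ would divide its numerator. So two of them differ.

The computation in Lemma 3(1) shows that all the $\Theta_{\mathcal O_i}$ have the same limits at both cusps. Hence some difference $\check\Theta_{\mathcal O_i}-\check\Theta_{\mathcal O_k}$ is a cusp form in Kohnen's plus space of weight $3/2$ and level $4N$, with nonzero coefficient at $q^{|D|}$.

This space has a basis of Hecke eigenforms corresponding to the newforms $f$ of weight $2$ and level $N$ [Ko1]. One of these eigenforms has nonzero coefficient at $q^{|D|}$. Since $N\nmid D$, this forces $\left(\frac DN\right)$ to be the Atkin–Lehner sign of the corresponding $f$ [Ko1]. Kohnen's formula [Ko2, Corollary 1] then expresses $L(f\otimes D,1)$ as a positive multiple of the squared absolute value of that coefficient. So $L(f\otimes D,1)\neq0$.

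Let $A_f$ be the optimal quotient of $J_0(N)$ attached to $f$. By the theorem of Kolyvagin and Logachev [KL] (see also [Ka, §14]), this non-vanishing implies that the twist of $A_f$ by $D$ has finitely many rational points. ∎

## References

Statement numbers for [BK] and [CDM] refer to the arXiv versions.

[BF] J. H. Bruinier and J. Funke, *On two geometric theta lifts*, Duke Math. J. 125 (2004).

[BK] K. Bringmann and B. Kane, *Class numbers and representations by ternary quadratic forms with congruence conditions*, Math. Comp. 91 (2022); arXiv:2002.01835.

[CDM] M. C. N. Cheng, J. F. R. Duncan and M. H. Mertens, *Class numbers, cyclic simple groups and arithmetic*, J. London Math. Soc. 108 (2023); arXiv:2204.00775.

[CDM2] M. C. N. Cheng, J. F. R. Duncan and M. H. Mertens, *Class numbers, congruent numbers and umbral moonshine*, arXiv:2306.16414.

[EZ] M. Eichler and D. Zagier, *The Theory of Jacobi Forms*, Progr. Math. 55, Birkhäuser, 1985.

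[Gr] B. H. Gross, *Heights and the special values of L-series*, in Number Theory (Montreal, 1985), CMS Conf. Proc. 7, 1987.

[HZ] F. Hirzebruch and D. Zagier, *Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus*, Invent. Math. 36 (1976).

[Ka] K. Kato, *p-adic Hodge theory and values of zeta functions of modular forms*, Astérisque 295 (2004).

[KL] V. A. Kolyvagin and D. Yu. Logachev, *Finiteness of the Shafarevich–Tate group and the group of rational points for some modular abelian varieties*, Leningrad Math. J. 1 (1990).

[Ko1] W. Kohnen, *Newforms of half-integral weight*, J. reine angew. Math. 333 (1982).

[Ko2] W. Kohnen, *Fourier coefficients of modular forms of half-integral weight*, Math. Ann. 271 (1985).

[Kr] J. Kramer, *Jacobiformen und Thetareihen*, Manuscripta Math. 54 (1986).

[Ma] B. Mazur, *Modular curves and the Eisenstein ideal*, Publ. Math. IHÉS 47 (1977).

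[Pi] A. Pizer, *An algorithm for computing modular forms on $\Gamma_0(N)$*, J. Algebra 64 (1980).

[Sh] G. Shimura, *On modular forms of half integral weight*, Ann. of Math. 97 (1973).

[St] J. Sturm, *On the congruence of modular forms*, in Number Theory (New York, 1984–1985), Lecture Notes in Math. 1240, Springer, 1987.

[Wi] A. Wiles, *On class groups of imaginary quadratic fields*, J. London Math. Soc. 92 (2015).
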